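\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\HH}{\mathfrak{H}}
\newcommand{\FD}{\overline{\mathcal{F}}}
\newcommand{\GEis}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Arg}{Arg}
\newcommand{\abcd}{\left(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\right)}
\newcommand{\kdown}{\lfloor \frac{k}{12} \rfloor}
\newcommand{\kup}{\lceil \frac{k}{12} \rceil}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
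\newtheorem*{remark}{Remark}

\title{On counting the zeros of odd weight Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, uniform in the weight, of van Ittersum and Ringeling's formula for the number of zeros of an odd weight Eisenstein series in a translate of the standard fundamental domain, and we correct the formula at two boundary values.
\end{abstract}

\section{Introduction}
Let $\Gamma=\mathrm{SL}_2(\ZZ)$ act on the upper half plane~$\HH$, with closed standard fundamental domain~$\FD$. For even $k\geq 4$, Rankin and Swinnerton-Dyer \cite{RSD70} needed hardly more than a page to prove that the zeros in~$\FD$ of
\[
E_k(\tau) = 1+\frac{(-2\pi\ii)^k}{\zeta(k)\,(k-1)!}\sum_{n\geq 1}\sigma_{k-1}(n)\,q^n
\qquad \Bigl(q=e^{2\pi\ii\tau},\ \ \sigma_{k-1}(n)=\sum_{d\mid n}d^{k-1}\Bigr)
\]
have absolute value~$1$. The same expansion defines a holomorphic function for odd $k\geq 3$. For either parity, Lipschitz's formula turns it into the absolutely convergent sum
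\begin{equation}\label{eq:lattice}
\zeta(k)\,E_k(\tau) = \sum_{n>0}\frac{1}{n^k}+\sum_{m>0}\sum_{n\in\ZZ}\frac{1}{(m\tau+n)^k}
\end{equation}
over the positive elements of the lexicographically ordered lattice $\ZZ\tau+\ZZ$, as in \cite{GKZ06}.

For odd~$k$ the function $E_k$ is not modular, so different translates of~$\FD$ may contain different numbers of zeros. This phenomenon has been studied for~$E_2$ \cite{ES10,IJT14,WY14}, for derivatives of Eisenstein series \cite{GO22} and for other quasimodular forms \cite{IR22,KS26}. The odd weight case was taken up by van Ittersum and Ringeling \cite{IR23}. For $\gamma=\abcd\in\Gamma$, the weighted number of zeros in~$\gamma\FD$ of a $1$-periodic function~$f$ depends only on $\lambda=-\frac{d}{c}\in\mathbb{P}^1(\QQ)$. As they do, we denote it by $N_\lambda(f)$ (see Section~\ref{sec:prelim}). Their main theorem \cite[Theorem~1.1]{IR23} is the following, up to a correction at $\lambda=-1$ and $\lambda=-\frac12$ which is explained in the remark below. Put
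\[
I_1=\bigl(-\tfrac12,\tfrac12\bigr],\qquad
I_2=\bigl(-1,-\tfrac12\bigr]\cup\bigl(\tfrac12,1\bigr],\qquad
I_3=(-\infty,-1]\cup(1,\infty].
\]

\begin{thm}\label{thm:1}
Let $k\geq 3$ be odd and $\lambda\in\mathbb{P}^1(\QQ)$. Then $N_\lambda(E_k)$ is given by Table~\ref{tab:1}. In particular,
\[
\Bigl|N_\lambda(E_k)-\frac{k}{12}\Bigr|\leq\frac34 .
\]
Moreover, $E_k$ has no zero on the boundary of any $\Gamma$-translate of~$\FD$.
\end{thm}

\begin{table}[ht!]
\centering\renewcommand{\arraystretch}{1.35}
$\begin{array}{r|ccc}
k \bmod 12 & \lambda\in I_1 & \lambda\in I_2 & \lambda\in I_3\\\hline
1  & \kdown & \kdown & \kdown\\
3  & \kup   & \kdown & \kdown\\
5  & \kup   & \kup   & \kdown\\
7  & \kdown & \kdown & \kup\\
9  & \kdown & \kup   & \kup\\
11 & \kup   & \kup   & \kup
\end{array}$
\caption{The number of zeros $N_\lambda(E_k)$.}\label{tab:1}
\end{table}

The proof in \cite{IR23}, the only earlier one we know of, approximates the lattice sum by its largest terms. It treats $\lambda=\infty$, $\lambda>1$, $\lambda=0$ and $0<\lambda\leq1$ separately, with error bounds on the sides and approximate values at the corners of~$\FD$. Depending on the case, these bounds require $k\geq 11$, $13$ or~$19$. For smaller weights, sharper estimates are invoked but not written out.

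We replace all of these estimates by one inequality. On each of the three sides of~$\FD$ the lattice $\ZZ\tau+\ZZ$ is \emph{rhombic}, that is, it has a basis $\alpha,\beta$ with $|\alpha|=|\beta|$. We show that
\begin{equation}\label{eq:key}
\Re\sum_{\mu\succ0}\Bigl(\frac{\alpha-\beta}{\mu}\Bigr)^{k}>0
\end{equation}
for every rhombic lattice, every order on it with $\alpha\succ\beta\succ0$, and every odd $k\geq3$. This determines the argument of the sum to within~$\frac{\pi}{2}$ along each side, which is enough to read off its winding number. No values at the corners and no machine computations are needed.

Several ingredients come from \cite{IR23}. The plan of following the argument along a side by means of a non-vanishing real or imaginary part is theirs. So is the use in odd weight of the pairing of reflected lattice points, which goes back to \cite{RSD70}. For large~$k$, the instances of~\eqref{eq:key} that we need appear there in other notation, except that for $0<\lambda\leq 1$ the term $(2\tau-1)^{-k}$ is used only on a segment of length $\frac{\pi}{2k}$ of the right side \cite[Section~3.4]{IR23}. What we add is that these are cases of a single statement, with a proof that depends neither on the shape of the lattice nor on $k$ being large.

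The argument also applies to $\GEis_k=\sum_{n\geq1}\sigma_{k-1}(n)\,q^n$, which is a constant multiple of $E_k-1$. This recovers \cite[Theorem~1.3]{IR23} for $\lambda\neq\pm\frac12$.

\begin{thm}\label{thm:2}
Let $k\geq3$ be odd and $\lambda\in\QQ\setminus\{0,\pm\frac12,\pm1\}$. Then $N_\lambda(\GEis_k)=N_\lambda(E_k)$.
\end{thm}

\begin{remark}\leavevmode
\begin{enumerate}[(i)]
\item In \cite[Table~1]{IR23} the columns are headed $|\lambda|\leq\frac12$, $\frac12<|\lambda|\leq1$ and $|\lambda|>1$. The two tables give the same value except when
\[
\lambda=-1,\ \ k\equiv5,7 \bmod 12\qquad\text{or}\qquad \lambda=-\tfrac12,\ \ k\equiv3,9\bmod 12 .
\]
In these cases the value stated there is off by one. For example, $N_1(E_5)=1$ but $N_{-1}(E_5)=0$. The zeros of~$E_k$ are indeed not symmetric in the imaginary axis, since $\overline{E_k(-\overline\tau)}=2-E_k(\tau)$.
\item In \cite[Section~3.5]{IR23}, negative $\lambda$ are reached through~$\GEis_k$, whose zeros do have this symmetry. That argument omits $\lambda=-1$, and it uses the equality $N_\lambda(\GEis_k)=N_\lambda(E_k)$ at $\lambda=\pm\frac12$. If $3\mid k$, this equality cannot hold at both points: by symmetry $N_{1/2}(\GEis_k)=N_{-1/2}(\GEis_k)$, whereas $N_{1/2}(E_k)\neq N_{-1/2}(E_k)$ by Theorem~\ref{thm:1}.
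\item We neither use nor reprove the results of \cite[Theorems~1.2 and~1.4]{IR23} on the position of the zeros within~$\FD$.
\end{enumerate}
\end{remark}

Section~\ref{sec:standard} proves~\eqref{eq:key} and counts the zeros in~$\FD$ of sums over ordered lattices. Section~\ref{sec:translates} shows that passing to a translate of~$\FD$ amounts to changing the order, and deduces both theorems. Throughout, $k\geq3$ is odd.

\section{Zeros of lattice sums in the standard fundamental domain}\label{sec:standard}
\subsection{Preliminaries}\label{sec:prelim}
\paragraph{The counting function}
The domain $\FD$ consists of the $\tau\in\HH$ with $|\tau|\geq1$ and $|\Re\tau|\leq\frac12$, together with the cusp~$\ii\infty$. Its corners are $\rho=e^{2\pi\ii/3}$ and $\rho+1$. The zeros of~$f$ in~$\gamma\FD$ correspond to the zeros in~$\FD$ of
\[
(f|\gamma)(\tau):=(c\tau+d)^{-k}f(\gamma\tau).
\]
In $N_\lambda(f)$ they are counted with multiplicity, and with weight $\frac16$ at the corners, $\frac12$ elsewhere on the sides, and $1$ in the interior and at the cusp. The multiplicity at the cusp is defined through the variation of $\log(f|\gamma)$ along a horizontal cross-section of~$\FD$ whose height tends to infinity. In the cases we treat, $f|\gamma$ has no zeros on the sides and has a non-zero limit at~$\ii\infty$. Then $N_\lambda(f)$ is just the number of zeros of $f|\gamma$ in the interior of~$\FD$.

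\paragraph{Ordered lattices}
By an \emph{order} on a lattice we mean a translation-invariant total order~$\succ$. Thus sums of positive elements are positive, and exactly one of $\pm\mu$ is positive if $\mu\neq0$. An order on~$\ZZ^2$ orders all the lattices $\ZZ\tau+\ZZ$ at once, by $m\tau+n\succ0$ if $(m,n)\succ0$. To such an order we attach the holomorphic function
\[
G_\succ(\tau):=\sum_{m\tau+n\succ0}\frac{1}{(m\tau+n)^k}\qquad(\tau\in\HH).
\]
On $\FD$ we have $|m\tau+n|^2\geq\frac12(m^2+n^2)$, so the series converges uniformly there. Hence, if $1\succ0$,
\begin{equation}\label{eq:cusp}
G_\succ(\tau)\to\zeta(k)\qquad(\tau\in\FD,\ \Im\tau\to\infty).
\end{equation}

\paragraph{Winding numbers}
Write $\Arg$ for the argument with values in $(-\pi,\pi]$, and $\Delta_A(f)$ for the change of a continuous argument of~$f$ along an oriented arc~$A$. We use the standard reasoning behind Rouch\'e's theorem in the following form.

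\begin{lem}\label{lem:wind}
Let a closed curve $A$ consist of consecutive arcs $A_1,\dots,A_r$, where $A_j$ ends at~$p_j$ and indices are taken modulo~$r$. Let $f$ be continuous on~$A$ and $h_j$ continuous on~$A_j$, with $\Re(h_jf)>0$ on~$A_j$. Then
\[
\Delta_A(f)=\sum_{j=1}^r\Bigl(\Arg\frac{h_j(p_j)}{h_{j+1}(p_j)}-\Delta_{A_j}(h_j)\Bigr).
\]
\end{lem}
\begin{proof}
The function $\varphi_j=\Arg(h_jf)$ is continuous on~$A_j$ and satisfies $|\varphi_j|<\frac\pi2$. Therefore $\Delta_{A_j}(f)+\Delta_{A_j}(h_j)=\varphi_j(p_j)-\varphi_j(p_{j-1})$. The sum over~$j$ of the right-hand sides equals the sum of the differences $\varphi_j(p_j)-\varphi_{j+1}(p_j)$. Such a difference is an argument of $h_j(p_j)/h_{j+1}(p_j)$, and it lies in $(-\pi,\pi)$.
\end{proof}

\subsection{An inequality for rhombic lattices}
\begin{lem}\label{lem:key}
Let $\succ$ be an order on a lattice $\ZZ\alpha+\ZZ\beta\subset\CC$, where $|\alpha|=|\beta|$ and $\alpha\succ\beta\succ0$. Then
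\[
\Re\sum_{\mu\succ0}\Bigl(\frac{\alpha-\beta}{\mu}\Bigr)^{k}\geq\frac16 .
\]
\end{lem}
\begin{proof}
After dividing the lattice by $\alpha-\beta$, we may assume that $\alpha-\beta=1$. Then $|\alpha|=|\alpha-1|$, so $\Re\alpha=\frac12$ and $\overline\alpha=-\beta$. Thus the lattice is $\ZZ\alpha+\ZZ\overline\alpha$, with
\[
\alpha\succ0\succ\overline\alpha\qquad\text{and}\qquad\alpha+\overline\alpha=1\succ0 .
\]
The reflection $\mu\mapsto-\overline\mu$ permutes the lattice points with $\mu\succ0\succ\overline\mu$. As $k$ is odd, it changes the sign of $\Re\mu^{-k}$. So these points contribute~$0$ in total.

It remains to sum over the points $\mu=m\alpha+n\overline\alpha$ with both $\mu\succ0$ and $\overline\mu\succ0$. For these the integer $s=m+n=\mu+\overline\mu$ is positive. If $m\leq0$, then $n>0$ and so $\mu\prec0$. Likewise $n\leq0$ gives $\overline\mu\prec0$. Hence $m,n\geq1$. Consequently, the points in question are $\mu=1$, for which $s=2$, and at most $s-1$ points for each $s\geq3$. Each has the form $\frac s2(1+\ii t)$ with $t$ real.

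Now $\Re(1+\ii t)^{-k}\geq-\kappa$, where $\kappa=1$ for $k\geq5$ and $\kappa=\frac14$ for $k=3$. The first case is trivial, and the second follows from
\[
\Re\frac{1}{(1+\ii t)^{3}}+\frac14=\frac{1-3t^2}{(1+t^2)^3}+\frac14=\frac{(t^2-1)^2(t^2+5)}{4(1+t^2)^3}.
\]
Since $(x-1)x^{-k}$ decreases for $x\geq2$, we obtain
\[
\Re\sum_{\mu\succ0}\frac1{\mu^{k}}
\geq1-\kappa\sum_{s\geq3}(s-1)\Bigl(\frac2s\Bigr)^{k}
\geq1-\kappa\int_2^\infty(x-1)\Bigl(\frac2x\Bigr)^{k}\mathrm{d}x
=1-\kappa\,\frac{2k}{(k-1)(k-2)} .
\]
The right-hand side equals $\frac14$ for $k=3$ and $\frac16$ for $k=5$, and it increases from there on.
\end{proof}

\subsection{The number of zeros}
Consider an order on $\ZZ^2$ with $1\succ0$ and $\tau\succ0$. We say that it has \emph{type~$1$} if $1\succ2\tau$, \emph{type~$2$} if $2\tau\succ1\succ\tau$, and \emph{type~$3$} if $\tau\succ1$.

\begin{prop}\label{prop:count}
Let $f$ be the sum $G_\succ$ for an order of type~$j$, or the average of two such sums of type~$j$. Then $f$ has no zeros on the boundary of~$\FD$, and its number of zeros in~$\FD$ is given by the $j$th column of Table~\ref{tab:1}.
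\end{prop}
\begin{proof}
By~\eqref{eq:cusp} we can choose $T>1$ such that $\Re f>0$ on the part of~$\FD$ with $\Im\tau\geq T$. We divide the positively oriented boundary of the remaining part into three arcs. The arc~$\cL$ runs from $\frac12+\ii T$ along the top and down the left side to~$\rho$. The arc~$\cC$ follows the unit circle from $\rho$ to $\rho+1$. The arc~$\cR$ runs up the right side to $\frac12+\ii T$.

On each side the lattice has a basis of two positive vectors of equal length: $\{\tau+1,\tau\}$ on the left, $\{\tau,1\}$ on the circle, and $\{\tau,\pm(\tau-1)\}$ on the right, with the plus sign exactly in type~$3$. Their positive differences are $1$ and the functions $\delta_\cC$ and $\delta_\cR$ listed here:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc|rr}
\text{type} & \delta_\cC & \delta_\cR & u & v\\\hline
1 & 1-\tau & 1-2\tau & -1 & -3\\
2 & 1-\tau & 2\tau-1 & -1 & 3\\
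3 & \tau-1 & 1 & 5 & 0
\end{array}
\]
The integers $u$ and $v$ describe their arguments. As $e^{\ii\theta}-1=2\ii\sin(\frac\theta2)\,e^{\ii\theta/2}$, the argument of~$\delta_\cC$ decreases along~$\cC$ from $\frac\pi6u$ to $\frac\pi6(u-1)$. Along~$\cR$ the argument of~$\delta_\cR$ is constant and equal to~$\frac\pi6v$.

Lemma~\ref{lem:key} and the choice of~$T$ give
\[
\Re f>0\ \text{ on }\cL,\qquad
\Re(\delta_\cC^kf)>0\ \text{ on }\cC,\qquad
\Re(\delta_\cR^kf)>0\ \text{ on }\cR,
\]
as these inequalities are preserved by averaging. In particular, $f$ has no zeros on the boundary. Let $N$ be its number of zeros in~$\FD$. Write $\langle n\rangle\in\{-5,\dots,6\}$ for the residue of~$n$ modulo~$12$, so that $\Arg e^{\pi\ii n/6}=\frac\pi6\langle n\rangle$. The argument principle and Lemma~\ref{lem:wind}, with $(h_1,h_2,h_3)=(1,\delta_\cC^k,\delta_\cR^k)$, yield
\[
12N=k+\langle-uk\rangle+\langle(u-1-v)k\rangle+\langle vk\rangle .
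\]
The four terms come from the arc~$\cC$ and the points $\rho$, $\rho+1$ and $\frac12+\ii T$, respectively. Thus $12N-k$ takes the following values, according to $k \bmod 12$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|rrrrrr}
\text{type} & 12N-k & k\equiv 1 & 3 & 5 & 7 & 9 & 11\\\hline
1 & 2\langle k\rangle+\langle-3k\rangle & -1 & 9 & 7 & -7 & -9 & 1\\
2 & \langle k\rangle+\langle-5k\rangle+\langle3k\rangle & -1 & -3 & 7 & -7 & 3 & 1\\
3 & \langle-5k\rangle+\langle4k\rangle & -1 & -3 & -5 & 5 & 3 & 1
\end{array}
\]
A negative entry means $N=\kdown$, and a positive entry means $N=\kup$.
\end{proof}

\section{Zeros in the translates of the fundamental domain}\label{sec:translates}
\subsection{Preliminaries}
Each $\lambda\in\QQ$ determines two orders $\succ_\lambda^+$ and $\succ_\lambda^-$ on $\ZZ^2$, by
\[
m\tau+n\succ_\lambda^\pm0\quad\Longleftrightarrow\quad m(\lambda\pm\varepsilon)+n>0\ \text{ for all sufficiently small }\varepsilon>0 .
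\]
In both of them $1$ is positive. Write $G_\lambda^\pm$ for the corresponding sums~$G_\succ$. Replacing $m$ by~$-m$ shows that
\begin{equation}\label{eq:reflect}
\overline{G_\lambda^\pm(-\overline\tau)}=G_{-\lambda}^\mp(\tau).
\end{equation}

\begin{lem}\label{lem:slash}
Let $\gamma=\abcd\in\Gamma$ with $c<0$, and let $\lambda=-\frac dc$. Then
\[
\zeta(k)\,E_k|\gamma=G_\lambda^-\qquad\text{and}\qquad\zeta(k)\,(E_k-1)|\gamma=\tfrac12\bigl(G_\lambda^-+G_\lambda^+\bigr).
\]
\end{lem}
\begin{proof}
Applying $|\gamma$ to the term $(m'\tau+n')^{-k}$ of~\eqref{eq:lattice} gives $(m\tau+n)^{-k}$, where $(m,n)=(am'+cn',\,bm'+dn')$. Here $m'=dm-cn=|c|\,(m\lambda+n)$. So the terms with $m'>0$ become those with $m\lambda+n>0$. If $m'=0$, then $m=cn'$, so the terms with $m'=0$ and $n'>0$ become those with $m\lambda+n=0$ and $m<0$. Together these are the terms of~$G_\lambda^-$.

Both sides of the second identity equal the sum of $(m\tau+n)^{-k}$ over $m\lambda+n>0$, because the terms of $G_\lambda^-$ with $m\lambda+n=0$ cancel against those of~$G_\lambda^+$.
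\end{proof}

\subsection{Proof of the theorems}
\begin{proof}[Proof of Theorem~\ref{thm:1}]
For $\lambda=\infty$, apply Proposition~\ref{prop:count} to the lexicographic order in~\eqref{eq:lattice}, which has type~$3$. For $\lambda\in\QQ$ we may replace $\gamma$ by~$-\gamma$ to arrange that $c<0$. By Lemma~\ref{lem:slash} we then have to count the zeros of~$G_\lambda^-$ in~$\FD$.

If $\lambda>0$, the order $\succ_\lambda^-$ has type $1$, $2$ or~$3$ according as $\lambda$ lies in $(0,\frac12]$, $(\frac12,1]$ or $(1,\infty)$. If $\lambda\leq0$, we may count the zeros of $G_{-\lambda}^+$ instead, by~\eqref{eq:reflect} and the invariance of~$\FD$ under $\tau\mapsto-\overline\tau$. The order $\succ_{-\lambda}^+$ has type $1$, $2$ or~$3$ according as $-\lambda$ lies in $[0,\frac12)$, $[\frac12,1)$ or $[1,\infty)$. In both cases the type is~$j$ exactly when $\lambda\in I_j$, so Proposition~\ref{prop:count} gives Table~\ref{tab:1} and the absence of zeros on the boundary. The bound $\frac34$ can be read off from the table.
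\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By Lemma~\ref{lem:slash} and~\eqref{eq:reflect}, $N_\lambda(\GEis_k)$ counts the zeros of $\frac12(G_{|\lambda|}^-+G_{|\lambda|}^+)$ in~$\FD$. Let $\lambda\in I_j$. Since $|\lambda|\notin\{0,\frac12,1\}$, both orders $\succ_{|\lambda|}^\pm$ have type~$j$, and Proposition~\ref{prop:count} gives the same number as for~$E_k$.
\end{proof}

\begin{remark}
The constant term of~$E_k$ is responsible for the terms with $m\lambda+n=0$ in Lemma~\ref{lem:slash}, and it always selects the order $\succ_\lambda^-$. This is why $\lambda\mapsto N_\lambda(E_k)$ is continuous from the left on~$\QQ$, at $-1$ and $-\frac12$ just as at $\frac12$ and~$1$.
\end{remark}

\end{document}
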